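# Gap bounds for adiabatic state distribution on anti-ferromagnetic spin networks

Claude

*Autonomous unpublished manuscript*

## Abstract

**Slowly varying a few couplings in a bipartite Heisenberg network can transfer a spin state or distribute entanglement, but the Lieb–Mattis theorem behind these protocols does not say how slow is slow enough. We prove a quantitative version of that theorem. On any connected bipartite graph, with arbitrary spins and no magnetic field, the gap above the ground multiplet is at least $\frac{\Lambda}{6}\left(\frac{J}{22\Lambda}\right)^D$, where $D$ is the diameter, $J$ the weakest coupling and $\Lambda$ the largest total coupling at a site. The number of sites does not enter, and the bound is optimal up to the numerical constants. The protocols therefore run in polynomial time on bounded-degree networks of logarithmic diameter and on stars of fixed arm length. For qubit chains we show that the gap drops by at most a factor of two during a transfer, which gives polynomial time on the uniform chain as well.**

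## 1 Introduction

A quantum processor built from spins needs a way to move states between its parts. Groenland [1] showed that a bipartite network with anti-ferromagnetic Heisenberg couplings can do this with little control. To send a state, Alice slowly couples her spin to a network in a singlet ground state, and Bob slowly decouples his. To share entanglement, both decouple from a global singlet. If the two parts of the graph are suitably balanced, the relevant ground state stays unique, and both protocols succeed in the limit of infinite duration.

Uniqueness gives no estimate of the energy gap, and Ref. [1] leaves the scaling of time and error open. In this work we obtain three results on that question.

- **Every network.** The gap is at worst exponentially small in the *diameter*, however many spins there are (Theorem 1). Similar bounds hold throughout both protocols, including the moments at which couplings vanish (Theorems 2 and 3).
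- **Chains.** Transfer between the ends of a uniform chain of $L+1$ qubits can be done with a gap of at least $J/4L$ at all times (Theorem 4).
- **Optimality.** On a comb-shaped network, the general bound is attained up to a factor $C^D$, with $C$ a numerical constant (Theorem 5).

The intuition is as follows. The ground state is a positive superposition of coverings of the network by singlets. A state of different total spin is built from coverings with a defective pair of spins. In imaginary time, singlet projectors acting along a single path can bring this pair together and annihilate the state. Each projector costs a factor that depends only on nearby couplings. The defect therefore has a bounded lifetime, and the inverse lifetime bounds its energy. A correlation inequality then handles the excitations that leave the total spin unchanged.

### 1.1 Relation to previous work

Adiabatic transfer on Heisenberg chains was studied in Refs. [3, 4] and demonstrated with quantum dots in Ref. [5]. Ref. [6] computes gaps of chains with weak end couplings, and points out that a finite correlation length produces exponentially low levels. Ref. [1] treats general graphs through the theorem of Lieb and Mattis [2], and studies the timing numerically on small stars.

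The strongest gap bounds for arbitrary bipartite graphs are due to Rayudu and Takahashi [7] and to Bravyi, Gosset, Liu and Wong [8], with an extension by Wei [9]. They require a staggered magnetic field and vanish with it. Such a field breaks the SU(2) symmetry on which the protocols rely. At zero field, Jorquera, Kolla and Wayland [10] prove a singlet-sector gap linear in the system size for qubits on dense balanced expanders. On that class and in that sector their bound is stronger than ours. Ours needs no assumption on density, expansion, balance or spin size, and covers all sectors.

We use several existing ideas. Overlaps of singlet coverings are given by the loop rule of Ref. [11]. Following a marked triplet pair until it is destroyed is Sandvik's Monte Carlo method for measuring spin gaps [12]. We turn it into an analytic bound and extend it to levels of lower spin. Our use of stable polynomials follows Borcea, Brändén and Liggett [13, 14, 15], and is a half-plane form of the Lee–Yang property of Suzuki and Fisher [16]. The convexity of sector energies that we need is known [9]. For chains we use the random-cluster representation [17, 18] and Gaussian domination [19].

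### 1.2 Document structure

Section 2 proves the general gap bound and section 3 applies it to the protocols. Section 4 derives run times and treats the chain and the comb. Section 5 comments on experiments, and sections 6 and 7 give an outlook and a conclusion.

## 2 Gaps of symmetry-protected subspaces

### 2.1 Preliminaries

The sites of a finite network are divided into parts $A$ and $B$, and site $j$ carries spin $s_j\geq\frac12$. The Hamiltonian is

$$H=\sum_{j\in A,\,k\in B}J_{jk}\,\hat S_j\cdot\hat S_k,\qquad J_{jk}=J_{kj}\geq0. \tag{1}$$

It preserves each subspace $V_{s,m}$ of total spin $s$ and magnetization $m$. The *gap of $V_{s,m}$* is the difference between the two lowest eigenvalues of $H$ in that subspace. The *imbalance* is $g=\sum_{j\in A}s_j-\sum_{k\in B}s_k$, and we name the parts so that $g\geq 0$ for the whole network.

Let $E_m$ be the lowest energy at magnetization $m$. For a connected network, Lieb and Mattis [2] show that the ground space is a single multiplet of spin $g$. They also show that the lowest state at each $m$ is unique, and has spin $m$ if $m\geq g$. We write $\Delta$ for the gap above the ground multiplet, and $\Delta_+=E_{g+1}-E_g$.

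Let $N=\sum_j2s_j$, and let $\Lambda$ be any number with

$$\sum_k2s_kJ_{jk}\leq\Lambda\qquad\text{for all sites }j. \tag{2}$$

To a self-avoiding path $\gamma$, with bonds $b$, we assign a weight $w(\gamma)$, and we sum over the paths between two sites:

$$w(\gamma)=\prod_{b\in\gamma}\frac{J_b}{22\Lambda},\qquad W=\min_{j\neq k}\ \sum_{\gamma:j\to k}w(\gamma). \tag{3}$$

For $0<J\leq\Lambda$ and $D\geq1$, a network has *$J$-diameter at most $D$* if any two sites are joined by a path of at most $D$ bonds, each of strength at least $J$. Other bonds may be arbitrarily weak.

> **Theorem 1.** For every connected bipartite network with at least two sites, $\Delta\geq\Lambda W/6$. In particular, if the $J$-diameter is at most $D$, then
> $$\Delta\geq\frac{\Lambda}{6}\left(\frac{J}{22\Lambda}\right)^{D}. \tag{4}$$

**Reduction to qubits.** Replace site $j$ by $2s_j$ qubits, and couple each of them to each qubit of site $k$ with strength $J_{jk}$. Up to a constant, the new Hamiltonian is $-K$, where

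$$K=\sum_bJ_bP_b$$

and $P_b$ projects the two qubits of bond $b$ on their singlet. The couplings at any qubit sum to at most $\Lambda$. The original model is the restriction to states that are symmetric within each site. Qubits on different sites are joined by paths of total weight at least $W$, since every path of sites lifts to a path of qubits. In the rest of this section, $A$ and $B$ denote sets of qubits.

We label basis vectors $|X\rangle$ by the set $X$ of up spins, and include the sign $(-1)^{|X\cap B|}$ in their definition. All $P_b$ then have nonnegative entries. By the Perron–Frobenius theorem, the lowest state at each $m$ is unique and has positive entries. It is therefore symmetric within each site, so the reduction leaves all $E_m$ unchanged. Let $\psi$ be the normalized lowest state at $m=g$, with $K\psi=\lambda\psi$, and set

$$h(\Phi)=\langle\psi|\Phi\rangle .$$

**Coverings.** A *covering* $M$ pairs every $y\in B$ with a different $x\in A$, not necessarily a neighbour. The state $|M\rangle$ has a singlet $\sigma_{xy}=(\uparrow_x\downarrow_y-\downarrow_x\uparrow_y)/\sqrt2$ on each pair, and its $2g$ unpaired qubits point up. Its entries are nonnegative, so $h(M)>0$.

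Let $\Pi_{xy}$ swap two qubits, so that $P_{xy}=(1-\Pi_{xy})/2$. On three qubits of total spin $\frac12$, the three swaps sum to zero. Hence, for any distinct qubits $x,y,z$,

$$P_{xy}\Phi=\tfrac12\Pi_{xz}\Phi\qquad\text{if $y$ and $z$ form a singlet in }\Phi. \tag{5}$$

Thus $P_b|M\rangle=|M\rangle$ if $b$ is a pair of $M$. Otherwise $P_b|M\rangle=\frac12|M'\rangle$, where $M'$ arises from $M$ by swapping two qubits of $A$.

### 2.2 A lower bound on every excitation

We establish four statements.

1. A projector $P_b$ changes the overlap of a covering with $\psi$ by at most a factor of four.
2. $\Delta_+\geq\Lambda W/e$.
3. Every level of spin below $g$ has excitation energy at least $\Lambda W/e$.
4. Every excited level of spin at least $g$ has excitation energy at least $\Delta_+/2$.

Since $2e<6$, the last three prove Theorem 1.

#### 1. The cost of one projector

For every nonnegative combination $\Phi$ of coverings,

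$$\tfrac14h(\Phi)\leq h(P_b\Phi)\leq h(\Phi). \tag{6}$$

To prove this, note that such combinations form a closed cone preserved by $K$. The vector $e^{t(K-\lambda)}|M\rangle$ tends to $h(M)\psi$, so $\psi$ lies in the cone.

Counting common spin configurations gives $\langle M''|M\rangle=2^{c-|B|}$, where $c$ is the number of cycles in the union of the two coverings, with doubled pairs included [11]. Swapping two qubits of $A$ in $M$ reconnects at most two pairs, and changes $c$ by at most one. Expanding $\psi$ in coverings $M''$, we get $\frac12\leq h(M')/h(M)\leq2$. Eq. (6) follows.

Now let $\gamma$ be a path with $L$ bonds, and let $K_\gamma$ consist of the terms of $K$ that touch no qubit of $\gamma$. The omitted couplings sum to at most $(L+1)\Lambda$. Since $h(K\Phi)=\lambda h(\Phi)$, Eq. (6) gives $h(K_\gamma\Phi)\geq[\lambda-(L+1)\Lambda]\,h(\Phi)$ on the cone. The evolution $e^{tK_\gamma}$ preserves the cone, so we can integrate:

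$$h(e^{tK_\gamma}\Phi)\geq e^{t\lambda}\,e^{-t(L+1)\Lambda}\,h(\Phi). \tag{7}$$

Isolating a path thus has a cost that does not depend on the size of the network.

#### 2. Raising the spin

Mark one pair of a covering $M$, and let $|M^*\rangle$ be the state in which its singlet is replaced by $\uparrow\uparrow$. Consider the cone $\mathcal C$ generated by all two-component vectors

$$(|M^*\rangle,|M\rangle)\qquad\text{and}\qquad(0,|M\rangle).$$

Operators act on both components.

Each $P_b$ preserves $\mathcal C$. This is clear for the second kind of generator. For the first kind there are three cases.

- If $b$ is an unmarked pair, both components are unchanged.
- If an end of $b$ lies in some other unmarked pair, Eq. (5) applies the same swap within $A$ or within $B$, and the same factor $\frac12$, to both components.
- Otherwise both ends of $b$ point up in $M^*$. The first component is annihilated, and the second becomes a positive multiple of a covering.

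Let $\phi$ be the lowest state at $m=g+1$, so that $K\phi=(\lambda-\delta)\phi$ with $\delta=\Delta_+$. The nonzero entries of $|M^*\rangle$ have a common sign, so $\langle\phi|M^*\rangle\neq0$. Multiply $\phi$ by a real number such that the maximum of $\langle\phi|M^*\rangle/h(M)$ over marked coverings is $1$. Then

$$\ell(\Phi^*,\Phi)=h(\Phi)-\langle\phi|\Phi^*\rangle$$

is nonnegative on $\mathcal C$. For a marked covering that attains the maximum,

$$\ell\big(e^{tK}(|M^*\rangle,|M\rangle)\big)=e^{t\lambda}(1-e^{-t\delta})\,h(M)\leq t\delta\,e^{t\lambda}h(M). \tag{8}$$

We bound the left side from below, using the expansion

$$e^{tK}=\sum_{n\geq0}\ \sum_{b_1,\dots,b_n}\ \int_{0<t_1<\dots<t_n<t}\big(J_{b_n}P_{b_n}\big)\cdots\big(J_{b_1}P_{b_1}\big)\,dt_1\cdots dt_n .$$

We call a term a *history*, in which bond $b_i$ *fires* at time $t_i$. Every history contributes a nonnegative amount to Eq. (8), so we may discard any of them.

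Let $v_0$ be any qubit of $A$ that points up in $M^*$. Take a path $\gamma=(v_0,\dots,v_L)$ from $v_0$ to the marked qubit of $B$. Its length $L$ is odd. Write $P_i$ and $J_i$ for the projector and the coupling on bond number $i$, which is $(v_{i-1},v_i)$. Keep the histories in which

- each even bond of $\gamma$ fires exactly once, before time $t/2$;
- each odd bond of $\gamma$ fires exactly once, after time $t/2$;
- no other bond touching $\gamma$ fires.

In such a history the fired bonds connected to $v_0$ form exactly $\gamma$. Different paths therefore give disjoint sets of histories. The histories of $\gamma$ sum to

$$\Big(\prod_{i=1}^L\frac{tJ_i}{2}\Big)\,e^{tK_\gamma}\,(P_1P_3\cdots P_L)(P_2P_4\cdots P_{L-1}). \tag{9}$$

This operator annihilates $|M^*\rangle$. Indeed, after the even projectors the qubits of $\gamma$ have magnetization $1$, whereas the odd projectors require magnetization $0$. Only the second component contributes to $\ell$. By Eqs. (6) and (7), its contribution is at least

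$$e^{t\lambda}\,h(M)\;e^{-t(L+1)\Lambda}\prod_{i=1}^L\frac{tJ_i}{8}. \tag{10}$$

Take $t=1/\Lambda$, sum over paths, and compare with Eq. (8). Since $8e<22$,

$$\delta\geq\frac{\Lambda}{e}\sum_\gamma w(\gamma)\geq\frac{\Lambda W}{e}. \tag{11}$$

#### 3. Lowering the spin

Let $\phi$ be a real highest-weight eigenvector of the original model, with spin $g-k$, $k\geq1$, and excitation energy $\delta$. A marked covering $|M^*\rangle$ now means $|M\rangle$ with $k$ disjoint ordered pairs of its unpaired qubits put into singlets.

These states span the highest-weight vectors of spin $g-k$. To see this, start from the standard spanning set, consisting of products of $|B|+k$ singlets with all other qubits up. By counting, each such product has a singlet within $A$. If a qubit of $B$ is unpaired, or paired within $B$, apply one of the identities

$$\sigma_{xx'}\uparrow_y=\sigma_{xy}\uparrow_{x'}-\sigma_{x'y}\uparrow_x,\qquad \sigma_{xx'}\sigma_{yy'}=\sigma_{xy}\sigma_{x'y'}-\sigma_{xy'}\sigma_{x'y},$$

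where $x,x'\in A$ and $y,y'\in B$. Each application increases the number of singlets between $A$ and $B$, so the procedure ends with marked coverings.

Thus $\phi$ overlaps some $|M^*\rangle$, and we can define $\mathcal C$ and $\ell$ as before. The cone is invariant because every qubit of $B$ lies in an unmarked pair. Eq. (8) holds for a maximizer.

Choose a marked singlet of this maximizer. Its qubits lie on different sites, since $\phi$ is symmetric within sites and $\langle\phi|M^*\rangle\neq0$. Let $\gamma=(v_0,\dots,v_L)$ join them. Now $L$ is even. By Eq. (5), the operator

$$U=(P_1P_3\cdots P_{L-3})(P_2P_4\cdots P_{L-2})$$

moves the singlet to $(v_{L-2},v_L)$. For $L=2$ we set $U=1$. On the resulting state $P_{L-1}$ acts as $\frac12\Pi_{v_{L-1}v_L}$, and $P_L\Pi_{v_{L-1}v_L}=-P_L$. Hence

$$P_L\big(P_{L-1}+\tfrac12\big)U\,|M^*\rangle=0. \tag{12}$$

We build this operator from two families of histories. In the first, bonds $2,4,\dots,L-2$ fire once before $t/2$. The other bonds of $\gamma$ fire once after $t/2$, with bond $L-1$ before bond $L$. No other bond touching $\gamma$ fires. The second family is the same, except that bond $L-1$ does not fire.

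The fired bonds connected to $v_0$ and to $v_L$ determine both the family and the path, so no history is counted twice. We keep the whole first family, and we keep the second with weight $tJ_{L-1}/8$, which is below $1$ for $t=1/\Lambda$. The sum is

$$\frac12\Big(\prod_{i=1}^L\frac{tJ_i}{2}\Big)\,e^{tK_\gamma}\,P_L\big(P_{L-1}+\tfrac12\big)U .$$

It annihilates the first component by Eq. (12). By Eqs. (6) and (7), the second component contributes at least $\frac32$ times the amount (10). Eq. (11) follows as before.

#### 4. The remaining levels

Every multiplet of spin at least $g$ has a member at $m=g$. It suffices to show that the gap $\delta$ at this magnetization is at least $\Delta_+/2$.

A polynomial is *stable* if it has no zero with all variables in the open upper half-plane. We need two facts about polynomials of degree at most one in each variable.

> (a) If a linear operator $T$, acting on the variables $z$, has a stable symbol $T\big[\prod_x(z_x+u_x)\big]$, then it maps stable polynomials to stable polynomials or to zero [13].
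>
> (b) A stable polynomial $G$ with real coefficients satisfies $\partial_iG\,\partial_jG\geq G\,\partial_i\partial_jG$ at all real points [14].

Identify $|X\rangle$ with $z^X=\prod_{x\in X}z_x$. For $\theta>0$, the symbol of $1+\theta P_{xy}$ is, apart from stable factors in the other variables,

$$(z_x+u_x)(z_y+u_y)+\tfrac\theta2(z_x+z_y)(u_x+u_y).$$

Suppose it vanishes with all four variables in the upper half-plane. Then the points $z_x,u_y$ above the real axis and $-u_x,-z_y$ below it have a negative cross-ratio. They must lie on a circle or line, alternately above and below the axis, which is impossible. So the symbol is stable.

Apply $e^{tK}$ to $\prod_x(z_x+u_x)$. Fact (a), the Trotter formula and Hurwitz's theorem show that

$$G_t(z,u)=\sum_{X,Y}\langle X|e^{tK}|Y\rangle\,z^Xu^{Y^c}$$

is stable, where $Y^c$ is the complement of $Y$. This has two consequences.

First, setting all $z_x=\zeta$ and $u_x=1$ gives a real-rooted polynomial in $\zeta$. Its coefficients are the sums of all entries of $e^{tK}$ at fixed $m$, and they are log-concave by Newton's inequalities. Letting $t\to\infty$ shows that $E_m$ is convex in $m$ [9]. Since also $E_m\geq E_g$,

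$$E_m-E_g-\tfrac12(m-g)\Delta_+\geq\tfrac12\Delta_+\qquad\text{for all }m\neq g. \tag{13}$$

Second, fix positive numbers $z_x$ and consider the probability distribution

$$\Pr(X,Y)\ \propto\ e^{t\Delta_+|X|/2}\,\langle X|e^{tK}|Y\rangle\,z^Xz^Y .$$

Let $C_{xy}$ be the covariance of the events $x\in X$ and $y\in Y$. Fact (b), applied to $G_t$ at the point $(e^{t\Delta_+/2}z,1/z)$, gives $C_{xy}\geq0$ for all $x,y$. Magnetization is conserved, so $|X|=|Y|$. Eq. (13) then gives, as $t\to\infty$,

$$0\leq C_{xx}\leq\sum_{x',y}C_{x'y}=\operatorname{Var}|X|=O\big(e^{-t\Delta_+/2}\big). \tag{14}$$

Suppose that $\delta<\Delta_+/2$. Let $\phi_1,\phi_2,\dots$ be a real orthonormal basis of the first excited level at $m=g$. Give $Y$ its own variables $z'$. By Eq. (13), the generating function of the weights is proportional to

$$\psi(z)\psi(z')+e^{-t\delta}\sum_i\phi_i(z)\phi_i(z')+o(e^{-t\delta}),$$

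where the error estimate holds for each coefficient. Applying $z_xz'_x\,\partial_{z_x}\partial_{z'_x}$ to its logarithm at $z'=z$ yields

$$C_{xx}=e^{-t\delta}\sum_i\Big(z_x\,\partial_{z_x}\frac{\phi_i(z)}{\psi(z)}\Big)^2+o(e^{-t\delta}).$$

By Eq. (14), each square vanishes, for every $x$ and all positive $z$. Then $\phi_i$ is a multiple of $\psi$, a contradiction. This proves statement 4 and Theorem 1. ∎

## 3 Applications

When a party disconnects, $W$ tends to zero. We now give bounds that stay positive in that limit.

### 3.1 Transferring a state between single sites

> **Theorem 2.** Let $a$ be a site of spin $s$. Suppose that the network without $a$ has imbalance $0$ and $J$-diameter at most $D$. For all values of the couplings of $a$ allowed by Eqs. (1) and (2), including zero, the gap of $V_{s,m}$ is at least $\frac{\Lambda}{6}\left(\frac{J}{22\Lambda}\right)^D$.

*Proof.* We have $a\in A$ and $g=s$. By continuity we may assume that $a$ has a nonzero coupling. In the proof of statement 2, the state $|M^*\rangle$ has $2s+1$ up-pointing qubits in $A$, while $a$ consists of only $2s$ qubits. We can therefore choose $v_0$ outside $a$, and use a path that avoids $a$. Eq. (11) gives $\Delta_+\geq(\Lambda/e)(J/22\Lambda)^D$, and statement 4 finishes the proof. ∎

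In a transfer, we apply the theorem to the sender while she connects and to the receiver while he disconnects. There may be any number of possible receivers. The ramps may also overlap: if at each time one of the two has all couplings at half strength or more, it is enough to replace $J$ by $J/2$.

### 3.2 Larger parties and entanglement distribution

Following Ref. [1], a network whose components have imbalances $g_1,\dots,g_l$ is *spin-$s$ compatible* if spin $s$ occurs exactly once in the product of the spins $|g_1|,\dots,|g_l|$. The lowest state of $V_{s,m}$ is then unique, and every other eigenstate in it has an excited component. The gap of $V_{s,m}$ is thus at least the smallest gap of a component.

> **Theorem 3.** Let $H=H_0+f_1H_1+f_2H_2$, with $0\leq f_i\leq1$, where the three terms have the form (1) for the same parts $A$ and $B$. Let $s=g$, and let Eq. (2) hold at $f_1=f_2=1$. Suppose that
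>
> - $H_0$ is spin-$s$ compatible, and its components have $J$-diameter at most $D$;
> - for $i=1,2$, every bond of $H_i$ has strength at least $J$ and has an end in a fixed component $p_i$ of $H_0$.
>
> Put $\eta=(J/22\Lambda)^D/(6N)$. For all $f_1,f_2$, the gap of $V_{s,m}$ is at least $\Lambda\eta^{49}/12$. If $H_2=0$, it is at least $\Lambda\eta^{7}/12$.

*Proof.* Adding bonds preserves compatibility. When components merge, their new ground spin occurs in the product of their old ones, so the multiplicity of $s$ cannot grow. It cannot vanish either, because $s=|\sum_ig_i|$.

Start from $H_0$, and consider the other terms in order of decreasing amplitude. Suppose that any two sites in a component of the current network are joined by a path of weight at least $\omega$, where $\omega\leq\eta$. Initially this holds with $\omega=\eta$. By Theorem 1, the current gap of $V_{s,m}$ is at least $\Lambda\omega/6$. Let $f$ be the largest remaining amplitude.

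If $f\leq\omega/(6N)$, the remaining terms together have a spectrum of width at most $fN\Lambda/2\leq\Lambda\omega/12$. By Weyl's inequality, the gap for $H$ is at least $\Lambda\omega/12$.

Otherwise, add the term with amplitude $f$ to the current network. Each new bond has weight at least $fJ/(22\Lambda)\geq\omega^2$. All new bonds touch one old component. Two newly connected sites are therefore joined by at most three old paths and two new bonds, and we may continue with $\omega^7$ in place of $\omega$. This happens at most twice, or once if $H_2=0$. ∎

In the protocols, $p_i$ is the connected subsystem held by a party, and $f_i$ scales its couplings to the rest of the network. The rest may itself fall into any number of components.

For transfer, $H_0$ has imbalances $s,0,0,\dots$, and only one amplitude is small at a time, so we can take $H_2=0$. For entanglement distribution, $H_0$ has imbalances $g_1,-g_1,0,\dots$ and the total spin is $0$. Both amplitudes may then go to zero along any schedule.

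## 4 Errors and scaling

Run a twice continuously differentiable path $H(u)$, $0\leq u\leq1$, in time $T$. Let $h_k=\max_u\|\partial_u^kH\|$, and suppose the gap of $V_{s,m}$ is always at least $\Delta_*$. The adiabatic theorem of Jansen, Ruskai and Seiler [20, Theorem 3] bounds the norm of the amplitude that leaves the ground state by

$$\varepsilon\leq\frac1T\left(\frac{2h_1+h_2}{\Delta_*^2}+\frac{7h_1^2}{\Delta_*^3}\right). \tag{15}$$

By SU(2) symmetry, the evolution is identical for all $m$, phases included. The infidelity is therefore at most $\varepsilon^2$ for every input state. Ramps of a fixed smooth shape have $h_1,h_2=O(N\Lambda)$.

> **Corollary.** Under the assumptions of Theorem 2 or 3, the protocols reach infidelity $\varepsilon^2$ in a time
> $$T\leq\frac{1}{\varepsilon\Lambda}\,N^{O(1)}\left(\frac{22\Lambda}{J}\right)^{O(D)}.$$

This is polynomial in $N$ when $\Lambda/J$ is bounded and $D=O(\log N)$, as for bounded-degree expanders and trees of logarithmic depth. It is also polynomial when $D$ is bounded and $\Lambda/J$ is polynomial. The latter case includes the stars of Ref. [1], with any number of arms of a fixed length.

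The sum over paths in Theorem 1 can give more than Eq. (4). For qubits on a uniform hypercube with $N=2^d$, we have $\Lambda=dJ$, and there are $r!$ shortest paths between sites at distance $r$. Hence $W\geq\min_{1\leq r\leq d}r!/(22d)^r\geq(22e)^{-d}\geq N^{-6}$.

### 4.1 Linear chains

A chain has a large diameter, but planarity allows a much better bound. Consider qubits $0,1,\dots,L$, with $L$ even, where bond $i$ joins qubits $i$ and $i+1$. Alice holds qubit $0$ and controls $J_0=f$. The other couplings are positive.

> **Theorem 4.** Let $\Delta_0$ be the singlet–triplet gap of the chain $1,\dots,L$. For every $f\geq0$, the gap of $V_{1/2,m}$ is at least $\Delta_0/2$. If $J_1=\dots=J_{L-1}=J$, then $\Delta_0\geq J/(2L)$.

At $f=0$, the gap of $V_{1/2,m}$ is at most $\Delta_0$, because a triplet can combine with Alice's qubit to spin $\frac12$. Suppose Alice first ramps up and Bob, at qubit $L$, then ramps down. By the theorem and its mirror image, the gap never falls below half the smaller of its initial and final values. On a uniform chain it stays at least $J/(4L)$, and Eq. (15) gives $T=O\big(L^3/(\varepsilon J)\big)$.

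*Proof.* At $f=0$ we have $\Delta_+=\Delta_0$. By statement 4 and continuity, the first claim follows once we show $\Delta_+(f)\geq\Delta_+(0)$.

**Loops.** For small $\tau>0$, let

$$\mathcal T=\prod_{i\text{ odd}}(1+\tau J_iP_i)\prod_{i\text{ even}}(1+\tau J_iP_i).$$

Expand $\mathcal T^n$ and draw time vertically, as in Ref. [17]. A bond that fires has weight $\tau J_i/2$, and replaces two vertical lines by a cap and a cup. The lines form closed loops and open strands. Each can be labelled with spins in two ways, the spin being reversed at every cap or cup. Summing all entries of $\mathcal T^n$ thus gives a probability measure on pictures, with a factor $2$ per loop.

A picture contributes to magnetization $m$ exactly when at least $2|m|$ strands run from bottom to top. In that case a fraction at least $2^{-N}$ of its labellings does so. The sum of entries at magnetization $m$ grows with the spectral radius of $\mathcal T=1+\tau K+O(\tau^2)$ in that sector. Therefore the event $\mathcal F$ that at least three strands run from bottom to top satisfies

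$$-\lim_{n\to\infty}\frac1n\log\Pr(\mathcal F)=\tau\Delta_+(f)+o(\tau). \tag{16}$$

**Clusters.** Place a column of vertices immediately to the right of each even qubit $i=0,2,\dots,L$. In each time step, an even bond $i$ gives a vertical edge in column $i$, which is open unless the bond fires. An odd bond $i$ gives a horizontal edge between columns $i-1$ and $i+1$, which is open if the bond fires. Column $L$ is entirely open.

The loops and strands are the boundaries of the open clusters. By Euler's formula, the measure on pictures agrees, up to factors bounded independently of $n$, with a random-cluster measure $\mu_f$ of cluster weight $q=4$. Such factors do not affect Eq. (16). The event $\mathcal F$ says that a cluster other than that of column $L$ crosses from bottom to top.

We use a standard property of these measures for $q\geq1$ [18, Lemmas 4.13 and 4.14]. Given the edges outside a region, the law inside is a random-cluster measure with the induced boundary connections. A decreasing event is least likely when all boundary vertices are connected, or *wired*.

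**Comparison in $f$.** On $\mathcal F$, the leftmost open crossing $\Gamma$ is not connected to column $L$. For a fixed crossing path $\gamma$ that avoids column $L$, let $\mathcal F_\gamma$ be the decreasing event that no open path to its right joins it to column $L$.

The event $\Gamma=\gamma$ depends only on edges on or to the left of $\gamma$. Given this event, the edges on the right have the law with $\gamma$ wired, and that law does not involve $f$. Hence

$$\mu_f(\mathcal F_\gamma\mid\Gamma=\gamma)\leq\mu_0(\mathcal F_\gamma).$$

At $f=0$, column $0$ is entirely open, and $\mathcal F$ is the event that it is not connected to column $L$. Any path between these columns meets $\gamma$, so $\mu_0(\mathcal F_\gamma)\leq\mu_0(\mathcal F)$. Summing over $\gamma$ gives $\mu_f(\mathcal F)\leq\mu_0(\mathcal F)$. Eq. (16), with $\tau\to0$, now gives $\Delta_+(f)\geq\Delta_0$.

**The uniform chain.** Apply the same expansion to a uniform ring of $2L$ qubits. Let $\mathcal F_1$ be the event that the edges of bonds $1,\dots,L-1$ do not connect column $0$ to column $L$. Wiring these two columns together changes $\mu_0$ by at most a factor of four. So, conditionally on all other bonds, $\mathcal F_1$ has probability at least $c\,\mu_0(\mathcal F)$, with $c>0$ independent of $n$.

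Translation by $L-1$ sites, combined with time reversal, preserves the measure on pictures. It maps $\mathcal F_1$ to an event $\mathcal F_2$ on the bonds $L,\dots,2L-2$. Therefore

$$\Pr(\mathcal F_1\cap\mathcal F_2)\geq c^2\mu_0(\mathcal F)^2.$$

On $\mathcal F_1$, planar duality gives a dual cluster that crosses from bottom to top. The translation is odd, so on $\mathcal F_2$ an open cluster crosses. Two different crossing regions cannot be separated by a closed loop, or by a strand with both ends on the same side. Hence some strand runs from bottom to top, and by parity at least two do. The analogue of Eq. (16) for the ring gives $\Delta_+^{\rm ring}\leq2\Delta_0$.

Finally, Gaussian domination [19] implies that, on a uniform even ring and for every real $\beta$, adding

$$J\sum_i\Big[\tfrac12\beta^2-\beta\big(\hat S_i^z+\hat S_{i+1}^z\big)\Big]$$

does not lower the ground energy. Evaluating this in the lowest triplet gives $\Delta_+^{\rm ring}\geq2J\beta-LJ\beta^2$. The choice $\beta=1/L$ yields $\Delta_+^{\rm ring}\geq J/L$, and so $\Delta_0\geq J/(2L)$. ∎

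### 4.2 An example where the bound is attained

Let $D\geq3$ be odd and $\Lambda\geq34J$. A *comb* has a spine of qubits $v_0,\dots,v_D$ with couplings $J$. Each inner spine qubit is joined to one extra qubit by a *tooth* of strength $R=\Lambda-2J$. The comb has $2D$ qubits, imbalance $0$, maximum degree three and diameter $D$, and it satisfies Eq. (2).

> **Theorem 5.** The comb has $\Delta\leq\Delta_+\leq D\Lambda\,(17J/\Lambda)^D$.

Let Bob hold $v_0$, and let Alice attach a qubit to $v_D$. This is a valid transfer protocol, and its initial gap in $V_{1/2,m}$ is at most the $\Delta_+$ of the comb. The worst-case gap in Theorems 1 and 2 is therefore $\Lambda\,[\Theta(J/\Lambda)]^{D}$.

*Proof.* Run a Markov process on the marked coverings of statement 2. Bond $b$ fires at rate

$$r_b(M)=J_b\,\frac{h(P_bM)}{h(M)}\in[J_b/4,\,J_b],$$

and updates the marked covering as $P_b$ does. The process is *killed* when $|M^*\rangle$ is annihilated. We start with the teeth as pairs and with $(v_0,v_D)$ as the marked pair.

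Since $\sum_br_b=\lambda$, the generator maps the function $\langle\chi|M^*\rangle/h(M)$ to $\langle\chi|K-\lambda|M^*\rangle/h(M)$, for any vector $\chi$. Thus

$$\mathbb E\left[\frac{\langle\chi|M_t^*\rangle}{h(M_t)};\ \text{alive at }t\right]=\frac{\langle\chi|e^{t(K-\lambda)}|M_0^*\rangle}{h(M_0)}.$$

Take $\chi$ to be the sum of the basis vectors at $m=1$, with overall sign such that $\langle\chi|M^*\rangle=2^{(D-1)/2}\geq1$. Its norm is at most $2^D$.

We also have $2^{-D}\leq h(M)\leq1$. For the lower bound, note that all overlaps of coverings are at least $2^{-D}$, and that the nonnegative coefficients of the unit vector $\psi$ sum to at least one. It follows that

$$\Pr(\text{alive at }t)\leq4^De^{-t\Delta_+}. \tag{17}$$

To bound this probability from below, give each bond an independent Poisson clock of rate $J_b$. Each tick carries a uniform number in $[0,1]$, and the bond fires if that number is at most $r_b/J_b$.

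Draw a time line $[0,t]$ for each spine qubit, shared with the other qubit of its tooth. Every tick of a spine bond is a *bridge* between neighbouring lines. A tick of a tooth with number at most $\frac14$ always fires, and we call it a *cut* of that line. Bridges and cuts are independent Poisson processes of rates $J$ and $R/4$. The cuts divide the lines into segments, which the bridges join into clusters.

Two properties hold at all times. The qubits of each unmarked pair lie in the same cluster, and the two marks lie in the clusters of lines $0$ and $D$ respectively. Indeed, a firing pairs the two ends of its bond, and either pairs their former partners or moves a mark to a former partner. These ends lie in a common cluster both just before and just after the firing, so the properties persist. Killing requires a firing between the two marks, and hence a connection between lines $0$ and $D$.

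Such a connection contains a sequence of distinct segments joined by $n\geq D$ bridges, at times $t_1,\dots,t_n$. There are at most $2^{n-1}$ choices for the sequence of lines. The intermediate stretches are disjoint, so they are free of cuts with probability $\prod_ie^{-R|t_{i+1}-t_i|/4}$. Integrating over the bridge times gives

$$\Pr(\text{killed by }t)\leq\sum_{n\geq D}Jt\left(\frac{16J}{R}\right)^{n-1}\leq2Jt\left(\frac{17J}{\Lambda}\right)^{D-1},$$

where we used $16J/R\leq17J/\Lambda\leq\frac12$. Choose $t$ so that the right side equals $\frac12$. Eq. (17) then gives

$$\Delta_+\leq\frac{(2D+1)\ln2}{t}=4(2D+1)(\ln2)\,J\left(\frac{17J}{\Lambda}\right)^{D-1}\leq D\Lambda\left(\frac{17J}{\Lambda}\right)^D.\qquad∎$$

## 5 Experimental implementations

Theorems 1–3 need only upper and lower bounds on the couplings. In an exchange-coupled device such as that of Ref. [5], calibration errors merely change $J$ and $\Lambda$. Stray couplings are harmless as long as they are isotropic and anti-ferromagnetic, respect the bipartition, and let the parties disconnect.

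The bounds also apply to initialization. A state whose mean energy is within $\varepsilon\Delta$ of the ground energy has weight at least $1-\varepsilon$ on the ground multiplet. The algorithm of Ref. [8] prepares a state of inverse-polynomial excess energy in polynomial time. Wherever Theorem 1 gives an inverse-polynomial gap, that algorithm therefore prepares the zero-field resource state itself with high fidelity.

## 6 Discussion and outlook

The numerical constants, and especially the exponents in Theorem 3, have not been optimized. Theorem 5 limits the gap, and does not exclude fast non-adiabatic transfer through a comb. Frustrated couplings and inhomogeneous fields are not covered.

The main remaining case is that of regular lattices in two or more dimensions. There Eq. (4) is exponentially small in the side length, while we expect an inverse polynomial on uniform square and cubic lattices. A related question is whether the first part of Theorem 4 holds on every bipartite graph: can attaching one spin to a balanced network reduce the gap by more than a constant factor? Our proof relies on planarity and does not decide this.

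## 7 Conclusion

We proved a quantitative Lieb–Mattis theorem for all connected bipartite Heisenberg networks at zero field, and showed that its dependence on the diameter and on the couplings is optimal up to numerical constants. It gives explicit time and error bounds for adiabatic state transfer and entanglement distribution. The times are polynomial on bounded-degree networks of logarithmic diameter with comparable couplings and bounded spins, and on stars of fixed arm length. A separate argument gives polynomial transfer time on the uniform chain.
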